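\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{The Sharp Threshold for Sparse Reconstruction\\ from Subsampled Walsh Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically how many rows must be drawn at random from the $N\times N$ Walsh matrix before the kernel contains no nonzero $K$-sparse vector. Write $N=2^n$ and $k=\lfloor\log_2K\rfloor$. Whenever $K$ and $N/K$ tend to infinity, there is a sharp threshold at $(\ln2)\,2^kk(n-k)$ draws. Previously only the order of magnitude was known, with the lower bound requiring $\min(K,N/K)\ge\log^{12}N$. The threshold is a step function of $K$, so outside narrow critical windows the sparsest kernel vector has a support whose size is a power of two. We also show that, when a vanishing fraction of the rows is kept, the restricted isometry property with constant $\delta$ requires $(\ln2-o(1))\,\delta^{-2}2^kk(n-k)$ rows.
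\end{abstract}

\section{Introduction}

A matrix $M$ with $N$ columns has the \emph{restricted isometry property} (RIP) of order $K$ with constant $\delta$ if
\[
\bigl|\,\|Mx\|_2^2-\|x\|_2^2\,\bigr|\le\delta\|x\|_2^2
\]
for every $K$-sparse vector $x$, meaning every $x$ with at most $K$ nonzero entries. Cand\`es and Tao \cite{CT} used this condition to recover sparse vectors by convex programming. If the recovery method is unrestricted, the relevant condition is weaker: every $K$-sparse $x$ is determined by $Mx$ exactly when $\ker M$ contains no nonzero $2K$-sparse vector.

Matrices made of random rows of a Fourier matrix are of particular interest because they can be applied quickly. For fixed $\delta$, Cand\`es and Tao showed that $O(K\log^6N)$ rows give the RIP. Work of Rudelson and Vershynin \cite{RV}, Cheraghchi, Guruswami and Velingker \cite{CGV}, Bourgain \cite{Bou}, and Haviv and Regev \cite{HR} reduced this to $O(K\log^2K\log N)$. Recently Burstein, Iosevich and Krause \cite{BIK} proved that
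\[
O\bigl(\delta^{-5}K\log(2K/\delta)\log(2eN/K)\bigr)
\]
rows suffice for every unitary matrix whose entries have equal modulus.

In the other direction, Bandeira, Lewis and Mixon \cite{BLM} obtained a lower bound of order $K\log N$ for the discrete Fourier transform. B\l asiok, Lopatto, Luh, Marcinek and Rao \cite{BLLMR} (see also \cite{Rao}) treated the Walsh matrix, which is the Fourier matrix of $\Z_2^n$. For $K=2^k$ with $\min(K,N/K)\ge\log^{12}N$, they showed that $cK\log K\log(N/K)$ random rows leave a $K$-sparse vector in the kernel, where $c$ is a small constant. Together, \cite{BLLMR} and \cite{BIK} settle the order of magnitude in that range.

We find the exact asymptotics. With $k=\lfloor\log_2K\rfloor$, the last $K$-sparse vector leaves the kernel after
\[
(1+o(1))\,(\ln2)\,2^k\,k(n-k)
\]
random draws, provided only that $K\to\infty$ and $N/K\to\infty$ (Theorem~\ref{thm:kernel}). To first order, the threshold stays fixed as $K$ runs from $2^k$ to $2^{k+1}-1$, and then doubles. This gives the sharp sample complexity of uniform sparse recovery. We also gain a factor $\delta^{-2}$ in the RIP lower bound of \cite{BLLMR} (Theorem~\ref{thm:recovery}). For comparison, it is remarked in \cite{BIK} that $\delta^{-5}$ in the upper bound can be lowered to $\delta^{-2}\log(2/\delta)$. Our upper bound concerns injectivity; we do not determine the sharp constant for the RIP or for $\ell_1$ recovery.

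The lower bound refines the second moment argument of \cite{BLLMR}, which finds a subspace missed by the sample. (Thresholds for affine subspaces of bounded dimension appear in \cite{KLPY}.) Most of the work lies in showing that no other sparse vector survives appreciably longer. Consider functions with $K$ frequencies that are concentrated on a set of density $\lambda/K$. Random sparsification, as in the counting theorem of Haviv and Regev \cite{HRlist}, describes such a function with $O(\lambda kn)$ bits. We show that $o(\lambda k(n-k))$ bits suffice as $\lambda\to\infty$, which is small enough for a union bound at the threshold. For bounded $\lambda$, we show that the function is nonzero on most of a union of boundedly many parallel affine subspaces, of total density at least about $2^{-k}$. Such unions are not much more numerous than subspaces, so the sample meets all of them.

\section{Preliminaries}

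We write $\log$ for the binary logarithm. Let $G=\Z_2^n$, $N=2^n$ and $\chi_\xi(x)=(-1)^{\langle\xi,x\rangle}$. The Walsh matrix is $H=(N^{-1/2}\chi_\xi(x))_{x,\xi\in G}$. For an integer $1\le k<n$ we always put
\[
J=2^{k+1},\qquad L=k(n-k).
\]

Let $\mu$ be the uniform probability measure on $G$. Functions are real-valued, and their norms and inner products refer to the uniform probability measure on their domain. Thus $f=\sum_\xi\hat f(\xi)\chi_\xi$ with $\hat f(\xi)=\langle f,\chi_\xi\rangle$. The \emph{frequencies} of $f$ are the $\xi$ with $\hat f(\xi)\ne0$, and a function is \emph{$s$-sparse} if it has at most $s$ frequencies. In that case
\begin{equation}\label{eq:basic}
\|f\|_\infty\le\sum_\xi|\hat f(\xi)|\le\min\bigl(s\|f\|_1,\ \sqrt s\,\|f\|_2\bigr).
\end{equation}
For $S\subset G$ let $P_Sf=\sum_{\xi\in S}\hat f(\xi)\chi_\xi$ and $\kappa_S=\sum_{\xi\in S}\chi_\xi$. If $S$ is a subspace, $P_S$ averages over cosets of $S^\perp$ and so contracts every $L^q$ norm. The \emph{additive energy} $E(S)=\|\kappa_S\|_4^4$ counts the quadruples in $S$ with sum zero.

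A \emph{flat} is a coset of a subspace. The indicator of a flat of codimension $k$ has $2^k$ frequencies. The number of subspaces of dimension $d$ is
\begin{equation}\label{eq:count}
\prod_{i=0}^{d-1}\frac{2^n-2^i}{2^d-2^i}\le4\cdot2^{d(n-d)},
\end{equation}
because $\prod_{i\ge1}(1-2^{-i})>1/4$.

We use two results from additive combinatorics. The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV} says that if $E(S)\ge\eta|S|^3$, then some $S_0\subset S$ has $|S_0|=\Omega_\eta(|S|)$ and $|S_0+S_0|=O_\eta(|S_0|)$. Ruzsa's theorem \cite{Ruz} says that a nonempty $S_0\subset G$ with $|S_0+S_0|\le C|S_0|$ spans a subspace of size $O_C(|S_0|)$. They have the following standard consequence. Additive energy was used earlier to study near equality in the uncertainty principle by Kirshner and Samorodnitsky \cite{KS}.

\begin{lem}\label{lem:regular}
For every $\eta>0$ there is $r=r(\eta)$ such that each $S\subset G$ with $|S|\le2J$ satisfies $E(S\setminus U)\le\eta J^3$ for some union $U$ of at most $r$ subspaces of dimension $k$.
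\end{lem}
\begin{proof}
If $E(S)>\eta J^3$, then $|S|\ge\eta^{1/3}J$ and $E(S)\ge\eta|S|^3/8$. By the two theorems, a subspace of size $O_\eta(J)$ contains $\Omega_\eta(J)$ points of $S$. Enlarging it, or passing to a random subspace, we find a subspace of dimension exactly $k$ with $\Omega_\eta(J)$ points of $S$. Remove these points and repeat. There are $O_\eta(1)$ steps.
\end{proof}

The uncertainty principle \cite{DS} says that a nonzero $K$-sparse function has support of density at least $1/K$. On $\Z_2^n$ one can round $K$ down to a power of two. The next lemma is a stable form of this fact, and it is the source of the steps in the threshold.

\begin{lem}\label{lem:uncertainty}
Let $0<\alpha,\zeta<1$. If $f$ is $(1-\alpha)J$-sparse and $\mu(T)\le(1-\zeta)2^{-k}$, then
\[
\|f\|_\infty\le\frac{4J}{\zeta}\|f\one_{T^c}\|_1
\qquad\text{and}\qquad
\|f\|_\infty^2\le\frac{4J}{\zeta\alpha}\|f\one_{T^c}\|_2^2 .
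\]
\end{lem}
\begin{proof}
By translation it suffices to bound $f(0)$. Let $\phi:\Z_2^{k+1}\to G$ be a uniformly random linear map, and let $\mathcal E$ be the event that $\phi(y)\notin T$ for all $y\ne0$. Revealing the images of the basis vectors one at a time gives
\[
\P(\mathcal E)\ge\prod_{j=0}^k\bigl(1-2^j\mu(T)\bigr)\ge\zeta/4 .
\]
For every $\phi$, the function $f\circ\phi$ is $(1-\alpha)J$-sparse, so it is orthogonal to at least $\alpha J$ characters of $\Z_2^{k+1}$. Their average $\psi$ satisfies $\psi(0)=1$, $|\psi|\le1$ and $\sum_y\psi(y)^2\le1/\alpha$. Since $f(0)=-\sum_{y\ne0}\psi(y)f(\phi(y))$, we get
\[
|f(0)|\le\sum_{y\ne0}|f(\phi(y))|,\qquad f(0)^2\le\frac1\alpha\sum_{y\ne0}f(\phi(y))^2 .
\]
Multiply by $\one_{\mathcal E}$ and take expectations, using that $\phi(y)$ is uniform for $y\ne0$.
\end{proof}

The last two lemmas are entropy bounds. To prove them we assign to each object a \emph{record}, which is a self-delimiting string of bits, and bound its length. In the first, a small part of a support identifies a moderately large set that captures much more of it, in the spirit of the container method \cite{KW}. Here $|\cdot|_2$ is the Euclidean norm.

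\begin{lem}\label{lem:projection}
Let $0<\delta,\eta<1$, $M\ge2$ and $s\ge1$. Let $\Pi$ be an orthogonal projection on $\R^M$ whose diagonal entries are at most $\delta^2$ and whose other entries have absolute value at most $\eta$. Then
\[
\{\Pi g:\ |g|_2\le1,\ |\operatorname{supp}g|\le s\}
\]
can be covered by $2^{O_\delta(\eta^{2/3}s\log M)+O_{\delta,\eta}(s)}$ balls of radius $3\delta$.
\end{lem}
\begin{proof}
Put $\rho=\eta^{2/3}$ and $z=\rho\delta^2/\sqrt s$. Let $A$ be the off-diagonal part of $\Pi$. It has operator norm at most $1$, since $\Pi$ and its diagonal both lie between $0$ and $I$.

Round the entries of $g$ toward zero to multiples of $\delta/\sqrt s$. This moves $g$ by at most $\delta$. The sum of the absolute values of the entries is at most $\sqrt s$, so the restriction of $g$ to a known set $B$ can now be written in unary with $O(|B|+s/\delta)$ bits. At most $\eta^2/z^2=\rho s/\delta^4$ entries exceed $z/\eta$ in absolute value. Record their positions and values, and replace them by zero. From now on $|A_{yx}g(x)|\le z$ for all $x,y$.

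Suppose the current vector satisfies $|\Pi g|_2^2>3\delta^2$, so that $g\cdot Ag>2\delta^2$. Let
\[
Y=\{y:|Ag(y)|\ge\delta^2/\sqrt s\}.
\]
Coordinates outside $Y$ contribute at most $\delta^2$ to $g\cdot Ag$. Hence $|g\one_Y|_2\ge\delta^2$. Form $R\subset\operatorname{supp}g$ by keeping each point independently with probability $\rho$, and set
\[
B=\{y:|A(g\one_R)(y)|\ge z/2\}.
\]
Then $|B|\le4/z^2=O_{\delta,\eta}(s)$.

For $y\in Y$, the variable $Z=A(g\one_R)(y)$ has $|\E Z|\ge z$, and $Z-\E Z$ is a sum of independent centered terms bounded by $z$. Therefore
\[
\E Z^4\le8(\E Z)^4+8\bigl(3(\Var Z)^2+z^2\Var Z\bigr)\le24(\E Z^2)^2 .
\]
The Paley--Zygmund inequality gives $\P(y\in B)\ge(3/4)^2/24>1/50$. Also $\P(|R|>100\rho s)\le1/100$. Averaging over $y\in Y$ with weights $g(y)^2$, we find an $R$ with
\[
|R|\le100\rho s,\qquad|g\one_B|_2^2\ge\delta^4/100 .
\]
Record $R$ and $g\one_R$, which determine $B$. Then record $g\one_B$ and subtract it from $g$.

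Each such round costs $O(\rho s\log M)+O_{\delta,\eta}(s)$ bits. After at most $100\delta^{-4}$ rounds the remaining vector has $|\Pi g|_2\le\sqrt3\,\delta$. The record therefore determines the image of the original vector to within $(1+\sqrt3)\delta$.
\end{proof}

The following estimate is the main new ingredient. Its proof hashes frequencies by restricting to cosets of a subspace and distinguishes them using a set of shifts. That device comes from Fourier sparsity testing and sparse Walsh transforms \cite{GOSSW,SHV,LBPR}. The saving expressed by the arbitrarily small factor $\gamma$ comes from Lemmas~\ref{lem:regular} and~\ref{lem:projection}.

\begin{lem}\label{lem:entropy}
There is an absolute constant $0<\delta_0<1$ with the following property. For $\lambda\ge1$, let $\mathcal A_\lambda$ consist of the $2J$-sparse functions $f$ such that $\|f\|_2\le1$ and $\|f\one_{T^c}\|_2\le\delta_0$ for some $T$ with $\mu(T)\le\lambda/J$. For every $\gamma>0$ there is $C_\gamma$ such that, if $n-k\ge C_\gamma$, then $\mathcal A_\lambda$ has a partition into at most
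\[
2^{\gamma\lambda L+C_\gamma(L+\lambda n)}
\]
parts of $L^2$ diameter at most $1/2$.
\end{lem}
\begin{proof}
Write $\delta=\delta_0\le1/2$, and let $\sigma\le\delta^2$ be a power of $1/2$. Both are chosen at the end. All constants in terms $O(\delta)$ and $O(\delta^2)$ below are absolute. For each $f\in\mathcal A_\lambda$ fix a set $T$, put $u=f\one_T$, and build a record as follows.

\emph{Step 1: the structured frequencies.} Apply Lemma~\ref{lem:regular} with $\eta=\sigma^8$ to the frequencies of $f$, and record the resulting union $U$ of at most $r$ subspaces. By \eqref{eq:count} this takes $O_\sigma(L)$ bits. Let $h=f-P_Uf$, and let $S$ be its set of frequencies. Then $E(S)\le\sigma^8J^3$.

Since $\|u\|_1\le\sqrt{\lambda/J}$, the function $P_Uu=\E_y\,u(y)\kappa_U(\cdot+y)$ is a convex combination of the $2N$ functions $\pm\sqrt{\lambda/J}\,\kappa_U(\cdot+y)$. Each of these has $L^2$ norm at most $\sqrt{r\lambda}$. By independent sampling (Maurey's method), some average $v$ of $\lceil r\lambda/\delta^2\rceil$ of them is within $\delta$ of $P_Uu$. Record $v$, using $O_\sigma(\lambda n)$ bits. We have
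\begin{equation}\label{eq:v}
\|P_Uf-v\|_2\le2\delta,\qquad\|h-(u-v)\|_2\le3\delta .
\end{equation}

\emph{Step 2: hashing.} Let $W$ be a random subspace of size $M=2J/\sigma$, and call the cosets of $W^\perp$ \emph{buckets}. Two distinct frequencies share a bucket with probability at most $1/M$. A nonzero point lies in $W$ with probability at most $M/N$. Let $S'$ consist of the elements of $S$ that share a bucket with no other element of $S$, and put $g=P_{S'}h$. Then
\[
\E\|h-g\|_2^2\le\sigma,\qquad\E|S\setminus S'|\le\sigma^2M,\qquad
\E\sum_{x\in W\setminus\{0\}}\Bigl(\frac{\kappa_S(x)}M\Bigr)^4\le\frac{E(S)}{M^3}\le\sigma^8 .
\]
Choose $W$ so that each quantity is at most four times its bound, and record it with $O(L)+O_\sigma(n)$ bits. Then $\|h-g\|_2\le2\delta$, and $e=g-(u-v)$ has $\|e\|_2\le5\delta$.

Let $\Pi$ be the orthogonal projection of $\R^W$ onto the span of the distinct characters $\chi_\xi|_W$, $\xi\in S'$. Its entries are $\kappa_{S'}(x+y)/M$. The diagonal entries are at most $\sigma\le\delta^2$. The others have absolute value at most $\sqrt2\,\sigma^2+4\sigma^2\le6\sigma^2$.

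\emph{Step 3: shifts.} Put $q=8(n-k+1)$. By Hoeffding's inequality and a union bound, there are $a_1,\dots,a_q\in G$ with
\begin{equation}\label{eq:code}
\Bigl|\frac1q\sum_{j=1}^q\chi_\xi(a_j)\Bigr|\le\frac12\qquad\text{for all }\xi\in W^\perp\setminus\{0\}.
\end{equation}
We fix such a list for each $W$ in advance, so it need not be recorded. Put $a_0=0$. Given $a\in G$ and a function $\varphi$ on $G$, define $\varphi_j(x)=\varphi(a+a_j+x)$ for $x\in W$. For uniform $a$, the quantities
\[
\|e_j\|_2^2,\qquad\|u_j\|_2^2,\qquad s_j:=|\operatorname{supp}u_j|
\]
have means at most $25\delta^2$, $1$ and $2\lambda/\sigma$. Choose $a$ so that their values at $j=0$, and their averages over $1\le j\le q$, are at most seven times these bounds. Record $a$. Also record $u_0$ to within $\delta$ in $L^2(W)$, by listing its support and its rounded values. This takes $O_\sigma(\lambda n)$ bits.

\emph{Step 4: the other cosets.} For each record produced so far, fix one function $f^*$ that produces it, and mark the objects attached to $f^*$ with a star. In particular the record determines $\Pi^*$. The functions $f$ and $f^*$ share $v,W,a$ and the approximation to $u_0$, so $\|g_0-g_0^*\|_2=O(\delta)$. Since $\Pi^*g_0^*=g_0^*$, it follows that $\|(I-\Pi^*)g_0\|_2=O(\delta)$.

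The function $g$ has at most one frequency in each bucket. Hence the absolute values of the Fourier coefficients of $g_j$ on $W$ do not depend on $j$. As $\Pi^*$ projects onto a span of characters, $\|(I-\Pi^*)g_j\|_2=O(\delta)$ for every $j$. Thus
\begin{equation}\label{eq:cosets}
\|g_j-\Pi^*u_j+\Pi^*v_j\|_2\le\|e_j\|_2+O(\delta).
\end{equation}
For $1\le j\le q$, record $s_j$ and $b_j=1+\lfloor\|u_j\|_2\rfloor$ in unary. If $s_j>0$, use Lemma~\ref{lem:projection}, rescaled and with $\eta=6\sigma^2$, to record $\Pi^*u_j$ to within $3\delta b_j$ in $L^2(W)$. We have $\sum_js_j=O(q\lambda/\sigma)$, $\sum_jb_j^2=O(q)$ and $\log M=k+O_\sigma(1)$. The cost of this step is therefore
\[
O_\delta(\sigma^{1/3}\lambda L)+O_{\delta,\sigma}(\lambda n).
\]

\emph{Step 5: diameter.} Suppose $f$ and $\bar f$ have the same complete record. By \eqref{eq:cosets},
\[
\frac1q\sum_{j=1}^q\|g_j-\bar g_j\|_2^2=O(\delta^2).
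\]
The function $g-\bar g$ has at most two frequencies in each bucket. For distinct $\xi,\xi'$ in one bucket and real $\alpha,\alpha'$, \eqref{eq:code} gives
\[
\frac1q\sum_{j=1}^q\bigl(\alpha\chi_\xi(a+a_j)+\alpha'\chi_{\xi'}(a+a_j)\bigr)^2\ge\frac{\alpha^2+\alpha'^2}2 .
\]
Summing over buckets and using Parseval's identity, we get $\|g-\bar g\|_2=O(\delta)$. By \eqref{eq:v} and Step 2, $\|f-v-g\|_2\le4\delta$, and likewise for $\bar f$. Hence $\|f-\bar f\|_2=O(\delta)$. Choose $\delta$ so that this is at most $1/2$, and then $\sigma$ so that the term $O_\delta(\sigma^{1/3}\lambda L)$ is at most $\gamma\lambda L$.
\end{proof}

\section{Main Result}

Let $Q\subset G$ contain each point independently with probability $p\in(0,1)$, and let $H_Q$ consist of the corresponding rows of $H$. We measure the sample by
\[
m=-N\ln(1-p).
\]
The set $Q$ is distributed as the set of values of a Poisson number, with mean $m$, of independent uniform draws from $G$. When $p=o(1)$, the expected number of rows is $pN=(1-o(1))m$. Define
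\[
m_k=(\ln2)\,2^k\,k(n-k).
\]
If $2^{n-k}\ge n^2$, then $m_k=o(N)$, so near the threshold $m$ can be read as the number of rows. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

\begin{thm}\label{thm:kernel}
Fix $0<\eps<1$. Let $K=K(n)$ be integers with $K\to\infty$ and $N/K\to\infty$, and put $k=\lfloor\log K\rfloor$.
\begin{enumerate}
\item[(i)] If $m\le(1-\eps)m_k$, then with high probability $\ker H_Q$ contains a nonzero $K$-sparse vector.
\item[(ii)] If $m\ge(1+\eps)m_k$, then with high probability it contains none.
\end{enumerate}
\end{thm}

Neither growth condition can be dropped. For $K=2$, a kernel vector exists exactly when $Q$ lies in an affine hyperplane, and the threshold is $n$ rather than $m_1\sim(2\ln2)n$. For $K=N/2$, two missing rows give a kernel vector, and they persist until $m\sim N\ln N\sim2m_{n-1}$.

\begin{proof}
Since $H$ is real, it suffices to consider real vectors. A $K$-sparse vector in $\ker H_Q$ is then the coefficient vector of a $K$-sparse function vanishing on $Q$. The hypotheses say that $k$ and $n-k$ tend to infinity, so $n=o(L)$. We take $n$ large throughout.

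\medskip\noindent\textbf{The lower bound.}
We show that thinning the sample on a random flat cannot be detected. For $0<\tau\le1$ and a flat $F$ of codimension $k$, define the probability density
\[
w_F=\frac{1-\tau\one_F}{1-\tau2^{-k}} .
\]
Choose $F$ uniformly. Given $F$, let $Q'$ contain each $x$ independently with probability $1-(1-p)^{w_F(x)}$.

\begin{claim}\label{claim:plant}
If $\tau^2m\le(1-\eps)m_k$, then the laws of $Q$ and $Q'$ have total variation distance $o(1)$.
\end{claim}
\begin{proof}
Both sets arise from $t$ draws, where $t$ is Poisson with mean $m$. The draws are uniform for $Q$ and have density $w_F$ for $Q'$. Since $\Var(\tau^2t)\le m_k$, with high probability $\tau^2t\le(1-\eps/2)m_k$. Condition on such a $t$. The likelihood ratio of the two sequences of draws is $X=\E_F\prod_{l=1}^tw_F(x_l)$. Under uniform draws $\E X=1$, so it suffices to show $\Var X=o(1)$ uniformly in $t$. For independent $F,F'$,
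\[
\Var X=\E_{F,F'}\bigl[\langle w_F,w_{F'}\rangle^t-1\bigr],\qquad
\langle w_F,w_{F'}\rangle=1+\tau^2\,\frac{\mu(F\cap F')-2^{-2k}}{(1-\tau2^{-k})^2}.
\]
Put $d=n-k$. A pair contributes a positive amount only if $F\cap F'$ has dimension $d-i$ with $0\le i\le\min(k-1,d)$. For these $i$ set
\[
a_i=(k-i)(d-i+1),\qquad b_i=2^{-i}kd .
\]
By \eqref{eq:count}, $F$ contains at most $4\cdot2^{i(d-i+1)}$ flats of dimension $d-i$. Each lies in $F'$ with probability at most $2^{-k(d-i+1)}$. So the value $i$ occurs with probability at most $4\cdot2^{-a_i}$, and when it does, $\langle w_F,w_{F'}\rangle^t\le2^{(1-\eps/4)b_i}$.

Both $k/(k-i)$ and $d/(d-i+1)$ are at most $i+1$, so $b_i\le(i+1)^22^{-i}a_i$. This gives $b_i\le a_i$ for $i=0$ and for $i\ge6$. The same holds for $1\le i\le5$, where $b_i/a_i\to2^{-i}$. Using $2^x-1\le x2^x$ for $x\ge0$, we conclude that
\[
\Var X\le4\sum_i(i+1)^22^{-i}\,a_i2^{-\eps a_i/4}.
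\]
The factor $a_i2^{-\eps a_i/4}$ is uniformly bounded, and it tends to zero for each fixed $i$. The sum is $o(1)$ by dominated convergence.
\end{proof}

For $\tau=1$, the set $Q'$ misses $F$. Under the hypothesis of (i), therefore, $Q$ misses some flat of codimension $k$ with high probability. The indicator of this flat is $2^k$-sparse, which proves (i).

\medskip\noindent\textbf{The upper bound.}
Now let $m\ge(1+\eps)m_k$, so that $m\ge JL/3$. Fix $0<\beta\le1/2$ with $(1-\beta)^2(1+\eps)>1$. There is $c=c(\eps)\in(0,1)$ such that, for every $A\subset G$,
\begin{align}
\P\bigl(|Q\cap A|\le cp|A|\bigr)&\le e^{-(1-\beta)m\mu(A)},\label{eq:lowertail}\\
\P\bigl(|Q\cap A|\ge R\bigr)&\le2^{-R}\qquad\text{if }R\ge6p|A|.\label{eq:uppertail}
\end{align}
Both are Chernoff bounds. For \eqref{eq:lowertail}, the exponent per point of $A$ is
\[
cp\ln c+(1-cp)\ln\frac{1-cp}{1-p}\ge(1-2c+c\ln c)\frac mN,
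\]
and we take $c$ small. Note also that $pN\ge m/2$ when $p\le1/2$.

We first show that a sparse function of small norm cannot be large at many sample points. This is a weak form of the upper RIP bound in \cite{BIK}. We give a direct proof by Maurey's method, which was applied to the RIP in \cite{RV,Bou,HR}.

\begin{claim}\label{claim:weak}
There is an absolute constant $C_0\ge1$ such that, with high probability, every $2J$-sparse function $h$ satisfies
\[
|\{x\in Q:|h(x)|\ge1\}|\le C_0\,pN\|h\|_2^2 .
\]
\end{claim}
\begin{proof}
For $p\ge1/2$ this is Chebyshev's inequality, so we may assume $pN\ge JL/6$. Put $s=2J\le N$. If $\|h\|_2^2<1/s$, the set is empty by \eqref{eq:basic}. If $\|h\|_2>1$, we use that $|Q|\le6pN$ with high probability. For a power of two $\ell\in[1,s]$, let $\mathcal E_\ell$ be the event that some $s$-sparse $h$ with $\|h\|_2^2\le\ell/s$ has $|h|\ge1$ on at least $R=CpN\ell/s$ points of $Q$. It suffices to show $\P(\mathcal E_\ell)\le2^{-\ell L}$ for a large absolute constant $C$.

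Let $D=\lceil32\ell\ln(16s)\rceil=O(\ell k)$. To a sequence $\psi_1,\dots,\psi_D$ of signed characters $\pm\chi_\xi$ attach
\[
\tilde h=\frac{\sqrt\ell}D\sum_{i=1}^D\psi_i,\qquad Y=\{|\tilde h|\ge1/2\}.
\]
Let $\mathcal G_Q$ be the set of sequences with $\mu(Y)\le68\ell/s$ and $|Q\cap Y|\ge R/2$. Let $\pi$ be the uniform distribution on the $2N$ signed characters. For large $C$, \eqref{eq:uppertail} gives
\begin{equation}\label{eq:prior}
\E\,\pi^D(\mathcal G_Q)\le2^{-R/2}\le2^{-C\ell L/24}.
\end{equation}

Suppose $h$ witnesses $\mathcal E_\ell$. Define a distribution $\nu$ by placing mass $|\hat h(\xi)|/\sqrt\ell$ on $\operatorname{sgn}(\hat h(\xi))\chi_\xi$ and spreading the remaining mass according to $\pi$. This is possible by \eqref{eq:basic}. The mean of $\nu$ is $h/\sqrt\ell$, and $\sum_\psi\nu(\psi)^2\le2/s+1/N\le3/s$.

Under $\nu^D$, Hoeffding's inequality gives $\P(|\tilde h(x)-h(x)|\ge1/4)\le1/(8s)$ for each $x$. Hence $\E\mu(Y)\le17\ell/s$, and each point where $|h|\ge1$ lies in $Y$ with probability at least $7/8$. Two applications of Markov's inequality give $\nu^D(\mathcal G_Q)\ge1/2$. By Cauchy--Schwarz,
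\[
\tfrac14\le\nu^D(\mathcal G_Q)^2\le\pi^D(\mathcal G_Q)\,(6N/s)^D .
\]
Thus $\mathcal E_\ell$ implies $\pi^D(\mathcal G_Q)\ge2^{-O(\ell L)}$, with a constant independent of $C$. Markov's inequality and \eqref{eq:prior} finish the proof.
\end{proof}

Call a nonzero $K$-sparse function $f$ \emph{normalized} if $\sqrt t\,\mu(|f|\ge t)$ attains its maximum over $t>0$ at $t=1$. Every nonzero $K$-sparse function has a normalized multiple. The \emph{width} of a normalized $f$ is $J\mu(|f|\ge1)$. If the width is at most $\lambda$, then for all $t>0$,
\begin{equation}\label{eq:tails}
\mu(|f|\ge t)\le\frac{\lambda}{J\sqrt t},\qquad
\|f\one_{|f|\le t}\|_1\le\frac{2\lambda\sqrt t}J,\qquad
\|f\one_{|f|\le t}\|_2^2\le\frac{2\lambda t^{3/2}}J .
\end{equation}
The second bound follows by integrating the first, and it implies the third. Taking $t=\|f\|_\infty$ and using \eqref{eq:basic} with $K<J$, we obtain
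\begin{equation}\label{eq:norms}
1\le\|f\|_\infty\le\sum_\xi|\hat f(\xi)|\le J\|f\|_1\le4\lambda^2 .
\end{equation}
In particular $\|f\|_2\le4\lambda^2/\sqrt J$, and every width is at least $1/2$. We treat large and bounded widths separately.

\begin{claim}\label{claim:wide}
There is $\Lambda=\Lambda(\eps)\ge2$ such that, with high probability, no normalized function of width greater than $\Lambda$ vanishes on $Q$.
\end{claim}
\begin{proof}
For a power of two $\lambda\ge\Lambda$, let $\mathcal F_\lambda$ be the set of normalized functions with width in $(\lambda/2,\lambda]$. Its $L^2$ diameter is at most $\Delta_0=8\lambda^2/\sqrt J$. Put $\Delta_j=2^{-j}\Delta_0$ and $\lambda_j=(2^j/\delta_0)^{2/3}$. We halve the diameter repeatedly, a standard way to iterate entropy estimates (compare \cite{BLiM}).

Suppose $f$ and $f_0$ lie in a subset of $\mathcal F_\lambda$ of diameter at most $\Delta_j$. Define $t$ by $\sqrt t=2\lambda/\lambda_j$, and let $T=\{|f|>t\}\cup\{|f_0|>t\}$. By \eqref{eq:tails},
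\[
\mu(T)\le\lambda_j/J,\qquad\|(f-f_0)\one_{T^c}\|_2\le2\bigl(2\lambda t^{3/2}/J\bigr)^{1/2}=\delta_0\Delta_j .
\]
So $(f-f_0)/\Delta_j\in\mathcal A_{\lambda_j}$. Keeping $f_0$ fixed, we can use Lemma~\ref{lem:entropy} to split the subset into parts of diameter at most $\Delta_{j+1}$.

Stop at the first $j$ with $\Delta_j^2\le c\lambda/(2C_0J)$. Then $2^j=O_\eps(\lambda^{3/2})$ and $\sum_{i<j}\lambda_i=O_\eps(\lambda)$. The logarithm of the final number of parts is at most
\[
O_\eps(\gamma\lambda L)+O_{\eps,\gamma}(L\log\lambda+\lambda n).
\]
Choose $\gamma$ small and then $\Lambda$ large. Since $n=o(L)$, for large $n$ this is at most $\lambda L/12$, simultaneously for all $\lambda\ge\Lambda$.

In each part fix a function $f^*$ and put $A=\{|f^*|\ge1\}$, so that $\mu(A)>\lambda/(2J)$. By \eqref{eq:lowertail}, the inequality
\[
|Q\cap A|>cpN\lambda/(2J)
\]
fails with probability at most $e^{-\lambda L/12}$. As $\sum_\lambda(2/e)^{\lambda L/12}=o(1)$, with high probability it holds for every part and every $\lambda$. If some $f$ in the part of $f^*$ vanished on $Q$, then $|f-f^*|\ge1$ on $Q\cap A$. Claim~\ref{claim:weak} would give $|Q\cap A|\le C_0pN\Delta_j^2\le cpN\lambda/(2J)$, a contradiction.
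\end{proof}

Call a set \emph{$D$-simple} if it is a union of at most $2^D$ cosets of one subspace whose codimension lies between $k$ and $k+D$. By \eqref{eq:count}, there are at most $2^{L+O_D(n)}$ such sets. The next claim is deterministic.

\begin{claim}\label{claim:narrow}
For $0<\zeta<1$ there are $\theta>0$ and $D$, depending only on $\Lambda$ and $\zeta$, with the following property. For every normalized $f$ of width at most $\Lambda$, there is a $D$-simple set $A$ with $\mu(A)\ge(1-\zeta)2^{-k}$ such that $|f|\ge\theta/2$ on at least $(1-\zeta)|A|$ points of $A$.
\end{claim}
\begin{proof}
Put $b=4\Lambda^2$. By \eqref{eq:norms}, $\|f\|_\infty\le b$ and $|\hat f(\xi)|\le\|f\|_1\le b/J$. Since the width is at least $1/2$, we also have $\|f\|_2^2\ge1/(2J)$.

We first find a subspace carrying a substantial part of $f$. Apply Lemma~\ref{lem:regular} to the frequencies of $f$ with $\eta=(4b^2)^{-4}$, and let $h$ be the part of $f$ with frequencies outside the resulting $r$ subspaces. Then $\|h\|_4^4\le(b/J)^4\eta J^3$ and $\|f\|_{4/3}\le bJ^{-3/4}$. By H\"older's inequality,
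\[
\|h\|_2^2=\langle f,h\rangle\le\eta^{1/4}b^2/J=1/(4J).
\]
So one of the subspaces, say $U_0$, has $\|P_{U_0}f\|_2^2\ge1/(4rJ)$. As $\|P_{U_0}f\|_1\le b/J$, this forces $\|P_{U_0}f\|_\infty\ge1/(4rb)$. For every subspace $U\supset U_0$, the function $g=P_Uf$ therefore satisfies
\begin{equation}\label{eq:g}
\|g\|_\infty\ge\frac1{4rb},\qquad\|g\|_1\le\frac bJ .
\end{equation}

Next we find $\theta>0$, independent of $U$, such that
\begin{equation}\label{eq:level}
\mu(|g|\ge\theta)>(1-\zeta)2^{-k}.
\end{equation}
Let $\theta_1=(\zeta/(16\Lambda))^2$. We have $\mu(|f|\ge\theta_1)>(1-\zeta)2^{-k}$. Otherwise, since $K<J$, the first inequality of Lemma~\ref{lem:uncertainty} and \eqref{eq:tails} would give $\|f\|_\infty\le8\Lambda\sqrt{\theta_1}/\zeta=1/2$. Put $\alpha=\theta_1/(2b)$. If $f-g$ is $\alpha J$-sparse, then $\|f-g\|_\infty\le\alpha b=\theta_1/2$, and \eqref{eq:level} holds for any $\theta\le\theta_1/2$. If not, then $g$ is $(1-\alpha)J$-sparse. Failure of \eqref{eq:level} would then give, by the second inequality of Lemma~\ref{lem:uncertainty} and \eqref{eq:g},
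\[
\frac1{(4rb)^2}\le\frac{4J}{\zeta\alpha}\,\theta\|g\|_1\le\frac{4b\theta}{\zeta\alpha}.
\]
We fix $\theta\le\theta_1/2$ small enough that this is false.

Finally we choose $U$. Put $\omega=\zeta\theta^2/(4b)$ and start from $U=U_0$. While some coset $B\ne U$ of $U$ has $\sum_{\xi\in B}|\hat f(\xi)|>\omega$, replace $U$ by the subspace $U\cup B$. By \eqref{eq:norms} there are at most $b/\omega$ steps. At the end, the restriction of $f-g$ to any coset of $U^\perp$ has Fourier coefficients of absolute value at most $\omega$, and these absolute values sum to at most $b$. Its mean square is thus at most $\omega b$. By Chebyshev's inequality, $|f-g|\le\theta/2$ on at least a $1-\zeta$ fraction of each coset.

The set $A=\{|g|\ge\theta\}$ is a union of cosets of $U^\perp$, whose codimension lies between $k$ and $k+b/\omega$. By \eqref{eq:g}, $\mu(A)\le b/(\theta J)$, so the number of cosets is bounded. With \eqref{eq:level}, this proves the claim.
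\end{proof}

To finish, fix $\zeta>0$ with $7\zeta\le\beta$ and $18\zeta\le c(1-6\zeta)$. Take $\theta$ and $D$ from Claim~\ref{claim:narrow}, and put $b=4\Lambda^2$ and $D'=\lceil16b^2/(\zeta\theta^2)\rceil$. With high probability, every $(D+D')$-simple set $B$ with $\mu(B)\ge(1-\beta)2^{-k}$ satisfies
\begin{equation}\label{eq:simple}
cp|B|<|Q\cap B|\le6p|B| .
\end{equation}
Indeed, by \eqref{eq:lowertail} the lower bound fails for a given $B$ with probability at most $2^{-(1-\beta)^2(1+\eps)L}$. The upper bound is automatic if $p\ge1/2$, and otherwise \eqref{eq:uppertail} gives the smaller failure probability $2^{-3m\mu(B)}$. There are only $2^{(1+o(1))L}$ sets to consider, so a union bound applies.

Assume \eqref{eq:simple}, and suppose a normalized $f$ of width at most $\Lambda$ vanishes on $Q$. Let $A$ be given by Claim~\ref{claim:narrow}. By \eqref{eq:norms}, $f$ is a convex combination of the functions $\pm b\chi_\xi$. Let $\tilde f$ be the average of $D'$ independent samples from this combination. By Chebyshev's inequality, $\P(|\tilde f(x)-f(x)|\ge\theta/4)\le\zeta$ for each $x$. The set
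\[
A'=\{x\in A:|\tilde f(x)|\ge\theta/4\}
\]
is $(D+D')$-simple. Over the choice of $\tilde f$, we have $\E|A\setminus A'|\le2\zeta|A|$ and $\E|Q\cap A'|\le\zeta|Q\cap A|$. By Markov's inequality, some choice has
\[
|A'|\ge(1-6\zeta)|A|,\qquad|Q\cap A'|\le3\zeta|Q\cap A| .
\]
Both $A$ and $A'$ have density at least $(1-7\zeta)2^{-k}$, so \eqref{eq:simple} yields
\[
c(1-6\zeta)p|A|<|Q\cap A'|\le18\zeta p|A| .
\]
This contradicts the choice of $\zeta$. Together with Claim~\ref{claim:wide}, it proves (ii).
\end{proof}

We close with the consequences for reconstruction and for the RIP.

\begin{thm}\label{thm:recovery}
Let $\eps$, $K$ and $k$ satisfy the assumptions of Theorem~\ref{thm:kernel}. Each of the following conclusions holds with high probability.
\begin{enumerate}
\item[(a)] If $m\ge(2+\eps)m_k$, then every $K$-sparse vector $x$ is determined by $H_Qx$. If $m\le(2-\eps)m_k$, then no method recovers all $K$-sparse vectors.
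\item[(b)] If $(1+\eps)m_k\le m\le(2-\eps)m_k$, then a sparsest nonzero vector in $\ker H_Q$ has exactly $2^{k+1}$ nonzero entries.
\item[(c)] Let $\delta=\delta(n)\in(0,1)$. If $p=o(1)$ and $pN\le(1-\eps)\delta^{-2}m_k$, then $p^{-1/2}H_Q$ does not have the RIP of order $K$ with constant $\delta$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $m_{k+1}=(2+o(1))m_k$. Differences of $K$-sparse vectors are exactly the $2K$-sparse vectors, so (a) is Theorem~\ref{thm:kernel} for sparsity $2K$. For (b), apply that theorem with sparsities $2^{k+1}-1$ and $2^{k+1}$.

For (c), Theorem~\ref{thm:kernel}(i) covers the case $m\le(1-\eps/4)m_k$. Otherwise define $\tau\in(0,1)$ by $\tau^2m=(1-\eps/4)m_k$. Since $m=(1+o(1))pN$, we have $\delta\le(1-\eps/4)\tau$ for large $n$. In the model of Claim~\ref{claim:plant}, $w_F\le1-(1-2^{-k})\tau$ on $F$. Each point of $F$ therefore lies in $Q'$ with probability at most
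\[
p-p(1-p)(1-2^{-k})\tau=\bigl(1-(1-o(1))\tau\bigr)p .
\]
The standard deviation of $|Q'\cap F|$ is at most $\sqrt{p|F|}$. This is $o(\tau p|F|)$, because $\tau^2p|F|=\Theta(L)$. Hence $|Q'\cap F|<(1-\delta)p|F|$ with high probability. By Claim~\ref{claim:plant}, applied with $\eps/4$, with high probability some flat $F$ of codimension $k$ satisfies $|Q\cap F|<(1-\delta)p|F|$. The coefficient vector $x$ of $\one_F$ is $K$-sparse, and
\[
\frac{|p^{-1/2}H_Qx|_2^2}{|x|_2^2}=\frac{|Q\cap F|}{p|F|}<1-\delta .\qedhere
\]
\end{proof}

\end{document}
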